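% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title From classes in the Weyl group to strata: proof of Lusztig's conjecture\endtitle
\endtopmatter
\document
\define\Irr{\text{\rm Irr}}
\define\Ind{\text{\rm Ind}}
\define\tr{\text{\rm tr}}

\head Introduction\endhead
\subhead 0.1\endsubhead
Let $W$ be a Weyl group. We write $cl(W)$ for its set of conjugacy classes, $\Irr(W)$ for its set of irreducible complex representations and $\rho$ for its reflection representation. For $w\in W$ let $|w|$ be the length of $w$ and $m(w)$ the dimension of its fixed space on $\rho$. For $C\in cl(W)$ let $C_{min}$ be the set of shortest elements of $C$ and put
$$\delta(C)=|w|+m(w)-m(1)\qquad(w\in C_{min}).$$
For $E\in\Irr(W)$ let $b_E$ be the lowest degree in which $E$ occurs in the symmetric algebra of $\rho$.

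Using unipotent classes in all characteristics, Lusztig \cite{L15, 4.1} constructed a map ${}'\Phi:cl(W)\to\Irr(W)$. Its image, denoted here by $\Cal S(W)$, indexes the strata of a reductive group with Weyl group $W$. In \cite{L24, 3.3} he conjectured that ${}'\Phi$ can be read off from the polynomials $\Psi_{C,E}\in\bold Z[v^2]$ of Lusztig and Yun \cite{LY}, whose definition is recalled in 1.1.

Following \cite{L24}, we put $E$ in $\Irr_*(W)$ if at least one of the polynomials $\Psi_{C,E}$, $C\in cl(W)$, is nonzero with negative leading coefficient. We set
$$X_C=\{E\in\Irr(W)-\Irr_*(W);\ \Psi_{C,E}\ne0\}.$$
The aim of this paper is to prove the conjecture in full.

\proclaim{Theorem 0.2} Let $W$ be any Weyl group and let $C\in cl(W)$.

(a) The function $E\mapsto b_E$ attains its maximum on $X_C$ at exactly one element $\sigma(C)$.

(b) We have $\sigma(C)={}'\Phi(C)$ and $\Irr(W)-\Irr_*(W)=\Cal S(W)$.

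(c) We have $\Psi_{C,\sigma(C)}=v^{\delta(C)}$.
\endproclaim

\subhead 0.3\endsubhead
The theorem was known in rank $\le2$ and, by computer calculation, in types $B_3,F_4,E_6,E_7,E_8$, see \cite{L24, 3.4, 3.5}. We rely on these results for the exceptional types. We treat types $A_n$, $B_n=C_n$, $D_n$ for all $n$, with no use of a computer.

In types $B,D$ we obtain more than the conjecture asks. Theorem 2.2 is a closed formula for $\Psi_{C,E}$ when $C$ is elliptic; the other classes are reached by Pieri's rule. For every $C$ and every $E\in\Cal S(W)$, Theorem 4.3 decides whether $\Psi_{C,E}$ vanishes and gives its exact degree. (In these two results, the two halves of a representation which splits in type $D$ are taken together.) For every $E\notin\Cal S(W)$ we construct in \S5 a class $C$ such that $\Psi_{C,E}$ has negative leading coefficient.

\subhead 0.4\endsubhead
Lemma 1.4 is the argument of \cite{LY, 2.3}, carried out in characteristic $2$. The symbols of \S3 are, up to normalization, those of \cite{LS}. Lemma 2.5 is a linear algebra version of the known relation between Fourier transform, hooks and cohooks, which goes back to Asai \cite{As}. The calculation with vertex operators in 2.6 is of the kind used for Hall--Littlewood functions in \cite{J}. A trace on the braid group which is closely related to $\Psi$ is studied in \cite{Tr}.

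\head 1. Preliminaries\endhead
\subhead 1.1\endsubhead
We set $q=v^2$ and $t=q+q^{-1}$. Let $\Cal R(W)$ be the space of $\bold Q(v)$-valued class functions on $W$, with the bilinear form $(\,:\,)$ for which $\Irr(W)$ is orthonormal. Define $\Delta\in\Cal R(W)$ by $\Delta(y)=\det(q-y,\rho)$.

The Iwahori--Hecke algebra is normalized by $(T_s-q)(T_s+1)=0$, and $E(q)$ is its simple module attached to $E\in\Irr(W)$. We put $\tau_w=\sum_E\tr(T_w,E(q))E$.

Let $c_{E,E'}$ be the multiplicity of the principal series unipotent character $V(E)$ in the almost character $R(E')$ of a split finite reductive group with Weyl group $W$. Let $A'$ be the endomorphism of $\Cal R(W)$ with the symmetric matrix $(c_{E,E'})$. By \cite{LY, 2.5}, the element $\Psi_C=\sum_E\Psi_{C,E}E$ is given by
$$\Psi_C=(q-1)^{m(w)}\Delta^{-1}A'(\tau_w)\qquad(w\in C_{min}).\tag a$$

\subhead 1.2\endsubhead
Let $W'$ be a standard parabolic subgroup of $W$ and let $C'$ be an elliptic class of $W'$ contained in $C$. Then $C'_{min}\subset C_{min}$, see \cite{GP, Ch.3}. Hence $\delta(C)=\delta(C')$ and, by \cite{LY, 1.10, 1.12},
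$$\Psi_C=\Ind_{W'}^W\Psi_{C'}.\tag a$$
If $W=S_n$ and $w$ is a Coxeter element, then $\tau_w=\sum_i(-1)^iq^{n-1-i}\Lambda^i\rho=\Delta$ by \cite{GP, 10.2}, and $A'$ is the identity. Thus

(b) $\Psi_C=1$ for the Coxeter class $C$ of $S_n$.

\subhead 1.3\endsubhead
In 1.3 and 1.4, $W$ is irreducible of type $A$, $B$ or $D$. Let $G$ be a simple group over $\bar{\bold F}_2$ with Weyl group $W$ and let $B$ be a Borel subgroup. For a unipotent class $\bold c$ let $E_{\bold c}$ be the Springer representation attached to $\bold c$ and the constant local system. We use the following known facts.

(a) For $C\in cl(W)$ there is a unipotent class $\Phi(C)$ such that, for $w\in C_{min}$, $\Phi(C)$ meets $BwB$ and lies in the closure of every unipotent class which meets $BwB$. Every unipotent class is of the form $\Phi(C)$. See \cite{L11}, \cite{L12}.

(b) The map $\bold c\mapsto E_{\bold c}$ is a bijection onto $\Cal S(W)$. We have $b_{E_{\bold c}}=\dim G/B-(\dim\bold c)/2$ and ${}'\Phi(C)=E_{\Phi(C)}$. See \cite{L15, 1.5, 2.4, 2.5, 4.1}.

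\proclaim{Lemma 1.4} We have $\Psi_{C,{}'\Phi(C)}\ne0$. Any other $E\in\Cal S(W)$ with $\Psi_{C,E}\ne0$ satisfies $b_E<b_{{}'\Phi(C)}$.
\endproclaim
We specialize $q$ to a large power of $2$, with split Frobenius map $F$. We may assume that $B$ and all unipotent classes are $F$-stable and that $\Phi(C)\cap BwB$ has a rational point; infinitely many $q$ are allowed.

For $y\in W$ let $Q_y$ be the Green function of the torus $T_y$, extended by zero to $G^F$. It is the average of the Deligne--Lusztig characters $R_{T_y}^\theta$ over the $\Delta(y)$ characters $\theta$ of $T_y^F$. A unipotent character is orthogonal to $R_{T_y}^\theta$ for $\theta\ne1$, see \cite{DL}. Hence the function $Q_E=(\sharp W)^{-1}\sum_y\tr(y,E)Q_y$ has inner product $(\Delta^{-1}A'(E'):E)$ with $V(E')$.

The value of $\sum_{E'}\tr(T_w,E'(q))V(E')$ at $g\in G^F$ is the number of $xB^F\in G^F/B^F$ with $x^{-1}gx\in BwB$. Taking the inner product with $Q_E$ and using 1.1(a) we get
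$$\Psi_{C,E}=(q-1)^{m(w)}(\sharp B^F)^{-1}\sum_{u\in(BwB)^F}Q_E(u).\tag a$$
By \cite{L90}, $Q_E(u)$ is, for $u$ unipotent, the alternating trace of $F$ on the multiplicity space of $E$ in the cohomology of the Springer fibre at $u$. So for $E=E_{\bold c}$ the function $Q_E$ vanishes outside the closure of $\bold c$ and equals $q^{b_E}$ on $\bold c^F$.

By 1.3(a), the sum in (a) is therefore zero unless $\Phi(C)$ lies in the closure of $\bold c$, and it is positive if $\bold c=\Phi(C)$. It remains to use 1.3(b).

\subhead 1.5\endsubhead
Let $W_n$ be the group of signed permutations of $n$ letters. It is generated by a sign change $s_0$ and the transpositions $s_1,\dots,s_{n-1}$. From here to the end of \S5 we fix $\kappa\in\{0,1\}$. If $\kappa=1$ we take $W=W_n$. If $\kappa=0$ we take for $W$ the subgroup of $W_n$ of type $D_n$.

We have $\Irr(W_n)=\{E_\lambda\}$ where $\lambda=(\alpha,\beta)$ runs over the bipartitions of $n$. Here $E_{((n),\emptyset)}=1$, and $E_{(\emptyset,(n))}$ is trivial on $S_n$. Parts of partitions are written in decreasing order. If $\kappa=0$ and $n>0$, then $E_{(\alpha,\beta)}$ and $E_{(\beta,\alpha)}$ have the same restriction to $W$. This restriction is irreducible if $\alpha\ne\beta$ and is a sum $E^+\oplus E^-$ of two irreducibles if $\alpha=\beta$.

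We say that $\lambda$ is {\it alternating} if
$$\beta_r\le\alpha_r+2\kappa,\qquad\alpha_{r+1}\le\beta_r+4-2\kappa\qquad(r\ge1).$$
In the terminology of \cite{L15} this means excess $(2,2)$ if $\kappa=1$ and excess $(0,4)$ if $\kappa=0$. By \cite{L15, \S3} (see also \cite{LS}):

(a) $\Cal S(W)$ consists of the irreducible constituents of the $E_\lambda|_W$ with $\lambda$ alternating.

For such a constituent $E$ we have, by \cite{GP, 5.5, 5.6},
$$b_E=\sum_r\big((2r-2)\alpha_r+(2r-1)\beta_r\big).\tag b$$

\subhead 1.6\endsubhead
For $C\in cl(W)$ we set
$$\psi_C(\lambda)=v^{-\delta(C)}(\Psi_C:E_\lambda|_W)=v^{-\delta(C)}(\Ind_W^{W_n}\Psi_C:E_\lambda).$$
For $n=0$ this is $1$.

Let $\gamma=(\gamma_1\ge\dots\ge\gamma_l)$ and $p=(p_1\ge\dots\ge p_k)$ be the lengths of the positive and of the negative cycles of an element of $C$. If $\kappa=0$ then $k$ is even. The function $\psi_C$ depends only on $(\gamma,p)$, and we write $C=(\gamma,p)$ even when two classes of $W$ have this cycle type. The class $C$ is elliptic exactly when $\gamma=\emptyset$.

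For $g\ge1$ we write $\lambda\to_g\lambda'$ if $\lambda'=(\alpha',\beta')$ is a bipartition of $n-g$ such that $\alpha_r\ge\alpha'_r\ge\alpha_{r+1}$ and $\beta_r\ge\beta'_r\ge\beta_{r+1}$ for all $r$. We have $\Ind_{S_g}^{W_g}1=\sum_{a+b=g}E_{((a),(b))}$. Hence 1.2(a),(b) and Pieri's rule show that, if $C'$ is obtained from $C$ by removing a part $g$ of $\gamma$, then
$$\psi_C(\lambda)=\sum_{\lambda';\ \lambda\to_g\lambda'}\psi_{C'}(\lambda').\tag a$$

\head 2. The polynomials $\Psi_{C,E}$ for elliptic $C$\endhead
\subhead 2.1\endsubhead
In this section $C=(\emptyset,p)$. Let $\Cal E_k$ be the set of all $\epsilon\in\{1,-1\}^k$ with exactly $\lceil k/2\rceil$ entries equal to $1$. Let $z_1,\dots,z_k$ be indeterminates. Given $\epsilon$, we write $z_+$ (resp. $z_-$) for the collection of the $z_i$ with $\epsilon_i=1$ (resp. $\epsilon_i=-1$). We denote Schur functions by $s_\alpha,s_\beta$ and set
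$$\align\Gamma_\epsilon(\lambda)={}&s_\alpha(z_+)s_\beta(z_-)\prod_{i=1}^kz_i^{\kappa\epsilon_i-1-2\epsilon_i(\epsilon_1+\dots+\epsilon_{i-1})}\\
&\times\prod_{i<j;\ \epsilon_i=\epsilon_j}(1-z_j/z_i)^2\prod_{i<j;\ \epsilon_i\ne\epsilon_j}(1-tz_j/z_i+z_j^2/z_i^2)^{-1}.\endalign$$
Each factor of the last product is expanded as a power series in $z_j/z_i$.

\proclaim{Theorem 2.2} For any bipartition $\lambda$ of $n$, $\psi_C(\lambda)$ is the coefficient of $z_1^{p_1}\cdots z_k^{p_k}$ in $\sum_{\epsilon\in\Cal E_k}\Gamma_\epsilon(\lambda)$.
\endproclaim
The proof occupies 2.3--2.7.

\subhead 2.3\endsubhead
Define $w_p\in W_n$ inductively by $w_\emptyset=1$ and
$$w_p=w_{(p_2,\dots,p_k)}\,(s_h\cdots s_1s_0s_1\cdots s_h)\,s_{h+1}\cdots s_{n-1},\qquad h=n-p_1.$$
Put $\langle p\rangle=\sum_i(i-1)p_i$. By \cite{GP, 3.4} we have $w_p\in C_{min}$ and
$$\delta(C)=2\langle p\rangle+(\kappa-1)k.\tag a$$
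Consider the Hecke algebra of $W_n$ with parameter $q^\kappa$ at $s_0$ and $q$ at the other generators. It contains the Hecke algebra of $W$ as the span of the $T_w$, $w\in W$. Let $\chi_\lambda(p)$ be the trace of $T_{w_p}$ on its simple module indexed by $\lambda$.

The Murnaghan--Nakayama rule for a negative cycle (\cite{Pf}, \cite{GP, 10.3}; see also \cite{HR}) states that
$$\chi_\lambda(p)=\sum_H(-1)^{\text{\rm leg}(H)}u_H\,q^{n-1+c(H)}\chi_{\lambda-H}(p_2,\dots,p_k).\tag b$$
Here $H$ runs over the rim hooks of size $p_1$ of $\alpha$ and of $\beta$, and $c(H)$ is the least content (column minus row) of a box of $H$. We have $u_H=q^\kappa$ for a hook of $\alpha$ and $u_H=-1$ for a hook of $\beta$. We put $\tilde\tau=\sum_\lambda\chi_\lambda(p)E_\lambda=\Ind_W^{W_n}\tau_{w_p}$.

Next we recall the matrix $A'$. Fix an even integer $N$, large compared with $n$. To $\lambda$ we attach the sets
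$$I=\{\alpha_i+\kappa-i;\ 1\le i\le N+\kappa\},\qquad J=\{\beta_i-i;\ 1\le i\le N\}.$$
Let $Z=\{u_1<\dots<u_{2d+\kappa}\}$ be their symmetric difference. The subsets $M=J-I$ and $M_0=\{u_2,u_4,\dots,u_{2d}\}$ of $Z$ both have $d$ elements; let $M^\sharp$ be their symmetric difference. We use primes for the objects attached to $\lambda'$. We set
$$\tilde c_{\lambda,\lambda'}=2^{-d}(-1)^{|M^\sharp\cap M'{}^\sharp|}\quad\text{if }I\cap J=I'\cap J',\ Z=Z',$$
and $\tilde c_{\lambda,\lambda'}=0$ otherwise. Let $\tilde A$ be the endomorphism of $\Cal R(W_n)$ with this matrix.

The following holds by \cite{L84, 4.5, 4.6, 4.23}. If $\kappa=1$, then $A'=\tilde A$. If $\kappa=0$, then $A'$ fixes each $E^\pm$, and its entry at two irreducible restrictions $E_\lambda|_W$, $E_{\lambda'}|_W$ is $2\tilde c_{\lambda,\lambda'}$. In both cases $\Ind_W^{W_n}A'=\tilde A\,\Ind_W^{W_n}$. Thus 1.1(a) gives
$$\Ind_W^{W_n}\Psi_C=\Delta^{-1}\tilde A(\tilde\tau).\tag c$$

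\subhead 2.4\endsubhead
Let $V$ be the $\bold Q(v)$-vector space with basis $a_i,b_i$ ($i\ge-N$). For integers $e,f$ with $e+f=\kappa$ we define an element of the exterior algebra of $V$ by
$$[\lambda;e,f]=(a_{\alpha_1+e-1}\wedge a_{\alpha_2+e-2}\wedge\cdots)\wedge(b_{\beta_1+f-1}\wedge b_{\beta_2+f-2}\wedge\cdots),$$
with $N+e$ factors $a_i$ and $N+f$ factors $b_i$. Below, $e$, $f$ and the size of $\lambda$ stay bounded in terms of $n$, so that the cutoff at $-N$ has no effect.

We identify $E_\lambda$ with $[\lambda;\kappa,0]$. Let $pr$ be the projection which keeps the monomials with $(e,f)=(\kappa,0)$ and kills the others.

For $g\ge1$ let $L_g$ be the derivation of the exterior algebra such that $a_i\mapsto q^ia_{i+g}$, $b_i\mapsto-q^ib_{i+g}$. Replacing $i$ by $i+g$ in $I$ (resp. $J$) adds a rim hook of least content $i+1-\kappa$ to $\alpha$ (resp. $i+1$ to $\beta$). Reordering the factors then produces the sign $(-1)^{\text{\rm leg}}$. So 2.3(b) becomes
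$$\tilde\tau=q^{n+\langle p\rangle}L_{p_1}\cdots L_{p_k}[\emptyset;\kappa,0].\tag a$$
Let $\theta$ be the automorphism of the exterior algebra such that $a_i\mapsto a_i+b_i$, $b_i\mapsto b_i-a_i$.

\proclaim{Lemma 2.5} On $\Cal R(W_n)$ we have $\tilde A=2^{-N}pr\circ\theta$.
\endproclaim
We rearrange the factors of $[\lambda;\kappa,0]$ by decreasing index, with $a_i$ before $b_i$. This introduces the sign $(-1)^{\iota(\lambda)}$, where $\iota(\lambda)$ is the number of $(i,j)\in I\times J$ with $i<j$.

Clearly $[\lambda';\kappa,0]$ can occur in $\theta[\lambda;\kappa,0]$ only if $I\cap J=I'\cap J'$ and $Z=Z'$. Assume this. Each of the $N-d$ indices in $I\cap J$ contributes a factor $2$, and each index in $M-M'$ contributes a factor $-1$. The coefficient is therefore
$$2^{N-d}(-1)^{\iota(\lambda)+\iota(\lambda')+d-|M\cap M'|}.$$
We compute $\iota(\lambda)$ modulo $2$. The pairs with both members in $I\cap J$ do not depend on $M$. For $x\in I\cap J$, the number of pairs formed by $x$ and an element of $Z$ is
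$$|\{u\in Z-M;u<x\}|+|\{u\in M;u>x\}|\equiv|\{u\in Z;u<x\}|+d,$$
whose parity does not depend on $M$. The number of pairs inside $Z$ is
$$\sum_{u_j\in M}(j-1)-d(d-1)/2\equiv|M\cap M_0|+d(d-1)/2.$$
Hence the exponent of $-1$ above is congruent to
$$|M\cap M_0|+|M'\cap M_0|+|M_0|+|M\cap M'|\equiv|M^\sharp\cap M'{}^\sharp|.$$
The lemma is proved.

\subhead 2.6\endsubhead
Let $L_g^+$ be the derivation with $b_i\mapsto q^ia_{i+g}$, $a_i\mapsto0$. Let $L_g^-$ be the derivation with $a_i\mapsto q^ib_{i+g}$, $b_i\mapsto0$. Checking on $V$ we see that $\theta L_g=(L_g^++L_g^-)\theta$.

The vector $2^{-N}\theta[\emptyset;\kappa,0]$ equals $[\emptyset;0,0]$ if $\kappa=0$ and $[\emptyset;1,0]+[\emptyset;0,1]$ if $\kappa=1$. Since $L_g^\pm$ changes $e$ by $\pm1$, we deduce from 2.4(a) and 2.5 that
$$\tilde A(\tilde\tau)=q^{n+\langle p\rangle}\sum_{\epsilon\in\Cal E_k}L_{p_1}^{\epsilon_1}\cdots L_{p_k}^{\epsilon_k}\,\omega,\tag a$$
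where $\omega=[\emptyset;\kappa,0]$ for $k$ even and $\omega=[\emptyset;0,1]$ for $k$ odd.

For fixed $e,f$ we identify $[\lambda;e,f]$ with the symmetric function $s_\alpha[X]s_\beta[Y]$ in two alphabets. We use plethystic notation. Let $\pi_r$ be the $r$-th power sum and let $\Omega[X]=\exp\sum_{r\ge1}\pi_r[X]/r$.

Bernstein's formula and its adjoint \cite{M, I.5, Ex.29} say that $\sum_iz^i(a_i\wedge\cdot)$ and $\sum_iz^{-i}\partial/\partial a_i$ act on the first group of factors by
$$\phi\mapsto z^e\,\Omega[zX]\,\phi[X-1/z],\qquad\phi\mapsto z^{1-e}\,\Omega[-zX]\,\phi[X+1/z].$$
The same formulas, with $f,Y$ in place of $e,X$, hold for the second group. In addition there is a sign from passing the factors $a_i$.

Now $L_g^+=\sum_iq^ia_{i+g}\wedge\partial/\partial b_i$, and similarly for $L_g^-$. We apply the first formula at $z$ and the second at $z/q$. We find that, on vectors of type $(e,f)$, $L_g^+$ and $L_g^-$ are the coefficients of $z^g$ in the operators
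$$\align L^+(z)\phi&=(-1)^eq^{f-1}z^{1+e-f}\,\Omega[z(X-Y/q)]\,\phi[X-1/z,\,Y+q/z],\\
L^-(z)\phi&=(-1)^{e-1}q^{e-1}z^{1+f-e}\,\Omega[z(Y-X/q)]\,\phi[X+q/z,\,Y-1/z].\endalign$$
Thus $L^{\epsilon_1}(z_1)\cdots L^{\epsilon_k}(z_k)\omega$ is the product of the following four quantities.

(i) A scalar. A step from $e$ to $e+1$ contributes $(-1)^eq^{\kappa-e-1}$, and a step from $e+1$ to $e$ contributes $(-1)^eq^e$. The steps can be matched in such pairs, except that for $k$ odd one step from $0$ to $1$ remains; then $\kappa=1$ and this step contributes $1$. So the scalar is $q^{(\kappa-1)k/2}$.

(ii) A monomial. The operator $L^{\epsilon_i}(z_i)$ is applied to a vector with $e-f=\kappa-2(\epsilon_1+\dots+\epsilon_i)$. It contributes $z_i^{1+\epsilon_i(e-f)}$, which is the power of $z_i$ displayed in 2.1.

(iii) For each $i<j$, the factor created by the substitution in $L^{\epsilon_i}(z_i)$ acting on the $\Omega$-factor of $L^{\epsilon_j}(z_j)$. If $\epsilon_i=\epsilon_j$ it is $\Omega[-2z_j/z_i]=(1-z_j/z_i)^2$. Otherwise it is
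$$\Omega[(q+q^{-1})z_j/z_i]=(1-tz_j/z_i+z_j^2/z_i^2)^{-1}.$$

(iv) The product $\prod_{\epsilon_i=1}\Omega[z_i(X-Y/q)]\prod_{\epsilon_i=-1}\Omega[z_i(Y-X/q)]$.

\subhead 2.7\endsubhead
It remains to divide by $\Delta$. Under $E_\lambda\mapsto s_\alpha[X]s_\beta[Y]$, the characteristic function of a class of $W_n$ goes to a multiple of a product with one factor $\pi_r[X+Y]$ for each positive $r$-cycle and one factor $\pi_r[X-Y]$ for each negative $r$-cycle, see \cite{M, I, App.B}. Hence division by $\Delta$ is the algebra automorphism
$$\pi_r[X\pm Y]\mapsto\pi_r[X\pm Y]/(q^r\mp1).$$
We have $2\pi_r[qX-Y]=(q^r-1)\pi_r[X+Y]+(q^r+1)\pi_r[X-Y]$. So this automorphism takes $\pi_r[qX-Y]$ to $\pi_r[X]$, and similarly $\pi_r[qY-X]$ to $\pi_r[Y]$. It therefore takes 2.6(iv) to
$$\prod_{\epsilon_i=1}\Omega[z_iX/q]\prod_{\epsilon_i=-1}\Omega[z_iY/q].$$
By Cauchy's identity the coefficient of $s_\alpha[X]s_\beta[Y]$ in this product is $q^{-n}s_\alpha(z_+)s_\beta(z_-)$.

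We combine this with 2.3(c) and 2.6. The total scalar is $q^{\langle p\rangle+(\kappa-1)k/2}$, which is $v^{\delta(C)}$ by 2.3(a). This proves Theorem 2.2.

\head 3. Symbols and admissible sequences\endhead
\subhead 3.1\endsubhead
The {\it symbol} of $\lambda=(\alpha,\beta)$ has two infinite rows,
$$\xi_r=\alpha_r+1+\kappa-4r,\qquad\eta_r=\beta_r+1-\kappa-4r\qquad(r\ge1).$$
Two entries of one row differ by at least $4$. The bipartition $\lambda$ is alternating exactly when $\xi_1\ge\eta_1\ge\xi_2\ge\eta_2\ge\dots$.

Let $x_1\ge x_2\ge\dots$ be the entries of both rows, listed with multiplicity. Then $x_{i+2}\le x_i-4$. We define a sequence $\mu=\mu(\lambda)$ by $\mu_i=x_i+2i$. It satisfies
$$\mu_{i+2}\le\mu_i,\quad\mu_{i+1}\le\mu_i+2\quad(i\ge1),\qquad\mu_i=(1-\kappa)(-1)^i\quad(i\gg0).\tag a$$
A sequence of integers satisfying (a) is called {\it admissible}. Every admissible $\mu$ is $\mu(\lambda)$ for a unique alternating $\lambda$, namely
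$$\alpha_r=\mu_{2r-1}+1-\kappa,\qquad\beta_r=\mu_{2r}-1+\kappa.\tag b$$
For $r\ge0$ we put $\Sigma_r(\mu)=\mu_1+\dots+\mu_r$. The {\it size} of $\mu$ is $\Sigma_{2r}(\mu)$ for $r\gg0$; thus $\mu(\lambda)$ has size $n$. For admissible $\mu,\nu$ of the same size we write $\mu\ge\nu$ if $\Sigma_r(\mu)\ge\Sigma_r(\nu)$ for all $r$.

\subhead 3.2\endsubhead
To $C=(\gamma,p)$ we attach a sequence $\nu(C)$, made of {\it blocks}. A part $a$ of $p$ gives the block $(a)$, of {\it level} $2a$. A part $g$ of $\gamma$ gives the following block of level $g$:

$(a,a+1)$ if $g=2a+1$;

$(a,a)$ if $g=2a$ and $a$ is a part of $p$;

$(a-1,a+1)$ if $g=2a$ and $a$ is not a part of $p$.

We write the blocks by decreasing level; the order among blocks of equal level does not affect the sequence. We then append infinitely many blocks of level $0$, equal to $(0)$ if $\kappa=1$ and to $(-1,1)$ if $\kappa=0$.

The resulting sequence $\nu=\nu(C)$ is admissible of size $n$. Indeed, an {\it ascent} $\nu_i<\nu_{i+1}$ can only be a block. If its level is $g$, its terms are the nearest integers strictly below and strictly above $g/2$, and all blocks of level $g$ are equal. Hence $\nu_{i-1}\ge\nu_{i+1}$ (if $i>1$) and $\nu_{i+2}\le\nu_i$. This gives 3.1(a).

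\proclaim{Lemma 3.3} Any admissible $\nu$ equals $\nu(C)$ for some $C$ whose blocks with two terms are exactly the ascents of $\nu$.
\endproclaim
Since $\nu_{i+2}\le\nu_i$, two ascents cannot overlap. So we can cut $\nu$ into ascents $(\nu_i,\nu_{i+1})$, of level $\nu_i+\nu_{i+1}$, and single terms $(\nu_i)$, of level $2\nu_i$.

The level weakly decreases from a single term to a following single term. By $\nu_{i+2}\le\nu_i$, it weakly decreases from an ascent to a following ascent, and it strictly decreases between adjacent pieces of different kinds. Hence an ascent and a single term never have the same level, and all levels are $\ge0$.

Let $\gamma$ consist of the positive levels of ascents and let $p$ consist of the positive single terms. If $\kappa=0$, the number of single terms is even by the last condition in 3.1(a). Then $C=(\gamma,p)$ is as required.

\subhead 3.4\endsubhead
For $\mu$ admissible, $g\ge1$ and $r\ge0$ we put
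$$\Sigma_r^g(\mu)=\min(\Sigma_r(\mu),\ \Sigma_{r+2}(\mu)-g).$$

(a) If $\mu,\mu'$ are admissible of sizes $n,n-g$ and $\mu_i\ge\mu'_i\ge\mu_{i+2}$ for all $i$, then $\Sigma_r(\mu')\le\Sigma_r^g(\mu)$ for all $r\ge0$.

Indeed, $\Sigma_r(\mu')\le\Sigma_r(\mu)$ is clear. The difference $\Sigma_{r+2}(\mu)-\Sigma_r(\mu')$ is weakly decreasing in $r$ and equals $g$ for $r\gg0$.

\proclaim{Lemma 3.5} Let $\mu=\mu(\lambda)$ and $g\ge1$.

(i) If $\lambda\to_g\lambda'$, then $\Sigma_r(\mu(\lambda'))\le\Sigma_r^g(\mu)$ for all $r\ge0$.

(ii) If $\lambda$ is alternating and $\mu_1+\mu_2\ge g$, there is an alternating $\lambda'$ with $\lambda\to_g\lambda'$ for which equality holds in (i) for all $r$.
\endproclaim
In (i) we have $\xi_r\ge\xi'_r\ge\xi_{r+1}+4$ and $\eta_r\ge\eta'_r\ge\eta_{r+1}+4$. After removal of $\xi_1$ and $\eta_1$, the $i$-th largest entry of the symbol of $\lambda$ is at least $x_{i+2}$. Hence $x_i\ge x'_i\ge x_{i+2}+4$, and 3.4(a) applies.

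We prove (ii). The numbers $\mu_j+\mu_{j+1}$ decrease weakly to $0$. Choose $j\ge1$ with $\mu_j+\mu_{j+1}\ge g\ge\mu_{j+1}+\mu_{j+2}$ and set
$$\mu'=(\mu_1,\dots,\mu_{j-1},\ \mu_j+\mu_{j+1}+\mu_{j+2}-g,\ \mu_{j+3},\mu_{j+4},\dots).$$
Then $\mu_i\ge\mu'_i\ge\mu_{i+2}$ for all $i$, so that $\mu'_{i+2}\le\mu'_i$. Also $\mu'_j\le\mu_j\le\mu'_{j-1}+2$ (if $j>1$) and $\mu'_{j+1}\le\mu_{j+2}+2\le\mu'_j+2$. Thus $\mu'$ is admissible.

By 3.1(b) the corresponding alternating $\lambda'$ satisfies $\lambda\to_g\lambda'$. Finally $\Sigma_r(\mu')$ is $\Sigma_r(\mu)$ for $r<j$ and $\Sigma_{r+2}(\mu)-g$ for $r\ge j$. Together with (i) this proves (ii).

\proclaim{Lemma 3.6} Let $C'$ be obtained from $C$ by removing a part $g$ of $\gamma$. Let $\mu$ be admissible of size $n$. Then $\mu\ge\nu(C)$ if and only if $\Sigma_r^g(\mu)\ge\Sigma_r(\nu(C'))$ for all $r\ge0$.
\endproclaim
The sequence $\nu'=\nu(C')$ is obtained from $\nu=\nu(C)$ by deleting a block $(\nu_{j+1},\nu_{j+2})$. If this block is $(a,a)$, we may assume that it is followed by a block $(a)$. We have $\nu_i\ge\nu'_i\ge\nu_{i+2}$. So if $\mu\ge\nu$, then 3.4(a) gives $\Sigma_r(\nu')\le\Sigma_r^g(\nu)\le\Sigma_r^g(\mu)$.

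Conversely, assume the inequalities of the lemma. We have $\Sigma_r(\nu)=\Sigma_r(\nu')$ for $r\le j$ and $\Sigma_r(\nu)=\Sigma_{r-2}(\nu')+g$ for $r\ge j+2$. Hence $\Sigma_r(\mu)\ge\Sigma_r(\nu)$ for $r\ne j+1$.

If the block is $(a,a)$, then $\Sigma_{j+1}(\nu)=\Sigma_{j+1}(\nu')\le\Sigma_{j+1}(\mu)$. Otherwise $\nu_{j+2}-\nu_{j+1}\ge1$, and
$$\align2\Sigma_{j+1}(\mu)&=\Sigma_j(\mu)+\Sigma_{j+2}(\mu)-(\mu_{j+2}-\mu_{j+1})\\
&\ge\Sigma_j(\nu)+\Sigma_{j+2}(\nu)-2\ge2\Sigma_{j+1}(\nu)-1.\endalign$$
Since the partial sums are integers, $\Sigma_{j+1}(\mu)\ge\Sigma_{j+1}(\nu)$. The lemma is proved.

\head 4. Positive leading coefficients\endhead
\subhead 4.1\endsubhead
We first restate Theorem 2.2 in terms of symbols. In this subsection $C=(\emptyset,p)$, $\nu=\nu(C)$ and $\mu=\mu(\lambda)$. We call $\lambda$ {\it short} if $\alpha$ has at most $\lceil k/2\rceil$ parts and $\beta$ has at most $\lfloor k/2\rfloor$ parts. If $\lambda$ is not short, then $\psi_C(\lambda)=0$ by 2.2. We show:

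(a) If $\mu\ge\nu$, then $\lambda$ is short.

By 3.1(a) we have $\mu_i\ge(1-\kappa)(-1)^i$ for all $i$. Since $\Sigma_k(\mu)\ge n$, equality holds for all $i>k$. Thus $x_{k+1},x_{k+2},\dots$ are the same as for the empty bipartition. They decrease in steps of $2$ if $\kappa=1$, and they come in equal pairs if $\kappa=0$. Since entries of one row differ by at least $4$, descending induction shows that they are the $\xi_r$ with $r>\lceil k/2\rceil$ and the $\eta_r$ with $r>\lfloor k/2\rfloor$, and that the corresponding $\alpha_r,\beta_r$ vanish. This proves (a).

Now let $\lambda$ be short. For $\epsilon\in\Cal E_k$ define $(x_1^\epsilon,\dots,x_k^\epsilon)$ by writing $\xi_1,\xi_2,\dots$ in order in the places where $\epsilon_i=1$, and $\eta_1,\eta_2,\dots$ in the other places. This is a rearrangement of $(x_1,\dots,x_k)$. For $1\le r<k$ we put
$$y_r=z_{r+1}/z_r,\qquad d_r^\epsilon=\sum_{i\le r}(x_i^\epsilon+2i-p_i).$$
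Then

(b) $d_r^\epsilon\le\Sigma_r(\mu)-\Sigma_r(\nu)$; if the two sides differ, they differ by at least $x_r-x_{r+1}$.

If $i$ is the $r$-th place where $\epsilon_i=1$, the exponent of $z_i$ displayed in 2.1 is $1+\kappa-4r+2i$. If $i$ is the $r$-th place where $\epsilon_i=-1$, it is $1-\kappa-4r+2i$. Taking the dominant monomial out of each Schur polynomial, we get
$$\Gamma_\epsilon(\lambda)=\prod_iz_i^{x_i^\epsilon+2i}\cdot K_\epsilon,\qquad K_\epsilon=P_\epsilon\prod_{i<j;\ \epsilon_i\ne\epsilon_j}(1-ty_{ij}+y_{ij}^2)^{-1}.$$
Here $y_{ij}=y_i\cdots y_{j-1}$, and $P_\epsilon\in\bold Z[y_1,\dots,y_{k-1}]$ has constant term $1$. Moreover:

(c) If $\epsilon_r=\epsilon_{r+1}$, the coefficient of the monomial $y_r$ in $P_\epsilon$ is $-1$ or $-2$.

Indeed $(1-y_r)^2$ contributes $-2$, and the Schur polynomial contributes $0$ or $1$.

Theorem 2.2 now reads
$$\psi_C(\lambda)=\sum_{\epsilon\in\Cal E_k}\big(\text{coefficient of }y^{d^\epsilon}\text{ in }K_\epsilon\big).\tag d$$
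Only those $\epsilon$ with all $d_r^\epsilon\ge0$ contribute. In $K_\epsilon$ each factor $t$ is accompanied by at least one factor $y_r$. The terms whose degree in $t$ equals their total degree in the $y_r$ add up to $\prod_{\epsilon_r\ne\epsilon_{r+1}}(1-ty_r)^{-1}$. Hence:

(e) Let $d\in\bold N^{k-1}$ and $|d|=\sum_rd_r$. The coefficient of $y^d$ in $K_\epsilon$ has degree $\le|d|$ in $t$. Its coefficient of $t^{|d|}$ is $0$ or $1$, and it is $1$ if $\epsilon=(1,-1,1,\dots)$.

\subhead 4.2\endsubhead
For any $C=(\gamma,p)$ and any admissible $\mu$ of size $n$ we put
$$h_C(\mu)=\sum_{r=1}^k\Big(\min_{0\le j\le l}\big(\Sigma_{r+2j}(\mu)-\gamma_1-\dots-\gamma_j\big)-p_1-\dots-p_r\Big).$$
By 2.2 and 1.6(a) we have $\psi_C(\lambda)\in\bold Z[t]$ for all $C,\lambda$.

\proclaim{Theorem 4.3} Let $C\in cl(W)$, let $\lambda$ be a bipartition of $n$ and let $\mu=\mu(\lambda)$.

(i) If $\psi_C(\lambda)\ne0$, then $\mu\ge\nu(C)$.

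(ii) If $\mu\ge\nu(C)$, then $\psi_C(\lambda)$ has degree $\le h_C(\mu)$ in $t$, and its coefficient of $t^{h_C(\mu)}$ is $\ge0$.

(iii) If $\mu\ge\nu(C)$ and $\lambda$ is alternating, this coefficient is $>0$.
\endproclaim
We use induction on the number $l$ of parts of $\gamma$.

Assume that $l=0$. In view of 4.1(a) we may assume that $\lambda$ is short. Then $\mu$ and $\nu(C)$ agree after the first $k$ terms, and (i) follows from 4.1(b),(d). By 4.1(b) we have $|d^\epsilon|\le h_C(\mu)$, so (ii) follows from 4.1(d),(e). If $\lambda$ is alternating and $\epsilon=(1,-1,1,\dots)$, then equality holds in 4.1(b) for all $r$. So (iii) follows from 4.1(e).

Assume that $l>0$. Let $C'$ be obtained by removing a part $g$ of $\gamma$. Consider a nonzero term $\psi_{C'}(\lambda')$ of 1.6(a) and put $\mu'=\mu(\lambda')$. By the induction hypothesis and 3.5(i),
$$\Sigma_r(\nu(C'))\le\Sigma_r(\mu')\le\Sigma_r^g(\mu)\qquad(r\ge0).\tag a$$
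By 3.6 this implies (i).

The number $\gamma_1+\dots+\gamma_j$ is the largest sum of $j$ parts of $\gamma$, and such a sum either uses the removed part or does not. Hence $h_C(\mu)$ is obtained from the formula for $h_{C'}(\mu')$ by replacing each $\Sigma_r(\mu')$ by $\Sigma_r^g(\mu)$. So (a) gives $h_{C'}(\mu')\le h_C(\mu)$. Now (ii) follows from the induction hypothesis: every term of 1.6(a) has degree $\le h_C(\mu)$ and has coefficient $\ge0$ in that degree.

In the situation of (iii), Lemma 3.6 with $r=0$ gives $\mu_1+\mu_2\ge g$. Take $\lambda'$ as in 3.5(ii). It is alternating, it satisfies $\mu(\lambda')\ge\nu(C')$ by 3.6, and $h_{C'}(\mu(\lambda'))=h_C(\mu)$. By the induction hypothesis its contribution to the coefficient of $t^{h_C(\mu)}$ is $>0$. This proves (iii).

\proclaim{Lemma 4.4} Let $C'$ be obtained from $C$ by removing a part $g$ of $\gamma$, whose block occupies the places $j+1,j+2$ of $\nu=\nu(C)$. Assume that $\mu=\mu(\lambda)$ satisfies $\Sigma_r(\mu)=\Sigma_r(\nu)$ for $r=j,j+1,j+2$.

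Then $x_{j+1},x_{j+2}$ lie in different rows. Deleting them and adding $4$ to all later entries gives the symbol of a bipartition $\lambda^\flat$, and preserves all equalities and strict inequalities among the remaining entries. We have $\psi_C(\lambda)=\psi_{C'}(\lambda^\flat)$.
\endproclaim
We have $\mu_{j+1}\le\mu_{j+2}$ and $\mu_{j+1}+\mu_{j+2}=g$. Thus $x_{j+1}-x_{j+2}\le2$, and these two entries lie in different rows. From $x_{i+2}\le x_i-4$ we get $x_{j+2}>x_{j+3}$ and, if $j>0$, both $x_j>x_{j+1}$ and $x_j>x_{j+3}+4$.

So for some $a,b$ with $a+b=j$, the $j$ largest entries are $\xi_1,\dots,\xi_a,\eta_1,\dots,\eta_b$, and the next two are $\xi_{a+1},\eta_{b+1}$. It follows that $\alpha_{a+1}+\beta_{b+1}=g$. Let $\lambda^\flat$ be obtained by deleting $\alpha_{a+1}$ from $\alpha$ and $\beta_{b+1}$ from $\beta$. Its symbol is as stated, and $\lambda\to_g\lambda^\flat$.

Let $\lambda\to_g\lambda'$ with $\psi_{C'}(\lambda')\ne0$. By 4.3(i) we have $\Sigma_j(\mu(\lambda'))\ge\Sigma_j(\nu(C'))=\Sigma_j(\mu)$. So some $j$ entries of the symbol of $\lambda'$ have sum $\ge x_1+\dots+x_j$. Since $\xi'_r\le\xi_r$, $\eta'_r\le\eta_r$ and $x_j>x_{j+1}$, this forces $\alpha'_r=\alpha_r$ for $r\le a$ and $\beta'_r=\beta_r$ for $r\le b$. Then
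$$g=\sum_{r>a}(\alpha_r-\alpha'_r)+\sum_{r>b}(\beta_r-\beta'_r)\le\sum_{r>a}(\alpha_r-\alpha_{r+1})+\sum_{r>b}(\beta_r-\beta_{r+1})=g.$$
Equality must hold term by term, so $\lambda'=\lambda^\flat$. It remains to use 1.6(a).

Note that $\mu(\lambda^\flat)$ and $\nu(C')$ are obtained from $\mu$ and $\nu$ by deleting the same two places.

\proclaim{Proposition 4.5} If $\mu(\lambda)=\nu(C)$, then $\psi_C(\lambda)=1$.
\endproclaim
By repeated use of 4.4 we may assume that $\gamma=\emptyset$. Then $\lambda$ is short, and the entries $x_i=p_i-2i$ ($i\le k$) are distinct. By 4.1(b), the only $\epsilon$ which contributes to 4.1(d) is the unique one with $x_i^\epsilon=x_i$ for all $i$. It has $d^\epsilon=0$, so it contributes $1$.

\head 5. Negative leading coefficients\endhead
\proclaim{Theorem 5.1} Let $\lambda=(\alpha,\beta)$ be a bipartition of $n$ which is not alternating. If $\kappa=0$, assume that $(\beta,\alpha)$ is not alternating either. Then there is $C\in cl(W)$ such that $\psi_C(\lambda)$ is nonzero with negative leading coefficient.
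\endproclaim
The class is constructed in 5.2 and the coefficient is examined in 5.3.

\subhead 5.2\endsubhead
Call an entry of the symbol of $\lambda$ {\it simple} if its value occurs only once. The other entries come in equal pairs, with one member in each row.

Suppose that any two successive simple entries lie in different rows. Then the equal pairs can be ordered so that $x_1,x_2,\dots$ lie alternately in the two rows. Thus either $\xi_1\ge\eta_1\ge\xi_2\ge\dots$ or $\eta_1\ge\xi_1\ge\eta_2\ge\dots$. In the first case $\lambda$ is alternating. In the second case $\kappa=0$ (consider large $r$) and $(\beta,\alpha)$ is alternating. Both are excluded.

Hence there are $i<j$ such that $x_i,x_j$ are simple and lie in the same row, while
$$x_i>x_{i+1}=x_{i+2}>\dots>x_{j-2}=x_{j-1}>x_j.$$
Here $j-i$ is odd, and $j=i+1$ is allowed. Put $R=\{i,i+2,\dots,j-1\}$. For $r\in R$ the distinct values $x_r,x_{r+1}$ occur in a common row, so
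$$x_r-x_{r+1}\ge4\qquad(r\in R).\tag a$$
Let $\mu=\mu(\lambda)$. Define $\nu$ by $\nu_r=\mu_r-1$ and $\nu_{r+1}=\mu_{r+1}+1$ for $r\in R$, and by $\nu_r=\mu_r$ for $r\notin[i,j]$. Thus

(b) $\Sigma_r(\mu)-\Sigma_r(\nu)$ is $1$ for $r\in R$ and is $0$ otherwise.

We show:

(c) $\nu_r\ge\nu_{r+1}$ for all $r\ge1$ with $i-1\le r\le j$.

For $r\in R$ this follows from (a), since $\nu_r-\nu_{r+1}=x_r-x_{r+1}-4$. For $r=i+1,i+3,\dots,j-2$ we have $\nu_r-\nu_{r+1}=x_r-x_{r+1}=0$. For $r=i-1$ and $r=j$ we have $\nu_r-\nu_{r+1}=x_r-x_{r+1}-1$, which is $\ge0$ because $x_i,x_j$ are simple. This proves (c).

We also have $\nu_i<\mu_i\le\nu_{i-2}$ (if $i>2$) and $\nu_{j+2}\le\mu_j<\nu_j$. The remaining conditions in 3.1(a) either follow from (c) or are the same as for $\mu$. So $\nu$ is admissible. We take $C$ with $\nu(C)=\nu$ as in Lemma 3.3.

\subhead 5.3\endsubhead
By 5.2(c), each of $\nu_i,\dots,\nu_j$ is a block with one term. So by 5.2(b), the block of any part of $\gamma$ satisfies the hypothesis of Lemma 4.4. We delete these blocks one at a time. This does not change $\psi_C(\lambda)$. Up to a common shift of $i,j,R$, it preserves 5.2(a),(b) and the stated properties of $x_i,\dots,x_j$. We may therefore assume that $C=(\emptyset,p)$.

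We have $j\le k$. Indeed, if $\kappa=0$ every block with one term comes from $p$, and if $\kappa=1$ we have $\nu_j=\mu_j+1>0$. By 4.1(a), $\lambda$ is short.

Let $\epsilon\in\Cal E_k$ be such that all $d_r^\epsilon\ge0$. By 5.2(a),(b), a strict inequality in 4.1(b) would make $d_r^\epsilon$ negative. Hence $x_r^\epsilon=x_r$ for all $r\le k$. So 4.1(d) says that $\psi_C(\lambda)$ is the sum, over the $\epsilon$ with this last property, of the coefficient of $\prod_{r\in R}y_r$ in $K_\epsilon$.

For these $\epsilon$ we have $\epsilon_i=\epsilon_j$, and $\epsilon_r\ne\epsilon_{r+1}$ for $r=i+1,i+3,\dots,j-2$. The order of the two signs in each of these pairs can be chosen freely. Put
$$R_\epsilon=\{r\in R;\ \epsilon_r=\epsilon_{r+1}\}.$$
Since $j-i$ is odd, the signs $\epsilon_i,\dots,\epsilon_j$ cannot alternate. So $R_\epsilon\ne\emptyset$. We can choose $\epsilon$ so that $\epsilon_i,\dots,\epsilon_{j-1}$ alternate, and then $|R_\epsilon|=1$.

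No two elements of $R$ are consecutive. So the only monomials $y_{ab}$ which divide $\prod_{r\in R}y_r$ are the $y_r$ with $r\in R$. For our purpose $K_\epsilon$ may therefore be replaced by
$$P_\epsilon\prod_{r\in R-R_\epsilon}(1+ty_r).$$
If $|R_\epsilon|\ge2$, the contribution of $\epsilon$ has degree $\le|R|-2$ in $t$. If $R_\epsilon=\{r\}$, it has degree $\le|R|-1$, and its coefficient of $t^{|R|-1}$ is the coefficient of $y_r$ in $P_\epsilon$. This is negative by 4.1(c).

Thus $\psi_C(\lambda)$ has degree exactly $|R|-1$ and has negative leading coefficient. Theorem 5.1 is proved.

\head 6. Proof of Theorem 0.2\endhead
\subhead 6.1\endsubhead
Let $W=W'\times W''$. Then $\Psi$ and ${}'\Phi$ are the products of the corresponding objects for the factors, and $b_E$, $\delta(C)$ are additive. By 1.2(a) we have $\Psi_{\{1\},E}=\dim E>0$. Hence $E'\boxtimes E''\in\Irr_*(W)$ if and only if $E'\in\Irr_*(W')$ or $E''\in\Irr_*(W'')$. It follows that $X_{C'\times C''}=X_{C'}\times X_{C''}$. So we may assume that $W$ is irreducible.

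For types $G_2,F_4,E_6,E_7,E_8$ the theorem is \cite{L24, 3.4, 3.5}.

\subhead 6.2\endsubhead
Let $W=S_n$ and let $C$ have cycle type $\gamma$. By 1.2 we have $\delta(C)=0$, and $\Psi_C$ is the permutation representation on the cosets of the Young subgroup of type $\gamma$. Thus $\Irr_*(W)=\emptyset$. Since $\Cal S(W)=\Irr(W)$, parts (a),(b) follow from 1.4. By Young's rule, the constituent of $\Psi_C$ with largest $b_E$ is the one indexed by $\gamma$, and it has multiplicity $1$. This gives (c).

\subhead 6.3\endsubhead
Let $W$ be of type $B_n$ or $D_n$. Let $E\in\Irr(W)$ be a constituent of $E_\lambda|_W$. There are three cases.

(i) $E=E_\lambda|_W$. Then $\Psi_{C,E}=v^{\delta(C)}\psi_C(\lambda)$.

(ii) $E=E^\pm$ and $C=(\gamma,p)$ with $p\ne\emptyset$. Conjugation by $s_0$ is an automorphism of the Coxeter group $W$ which preserves $C$ and interchanges $E^+,E^-$. So $\Psi_{C,E}=v^{\delta(C)}\psi_C(\lambda)/2$.

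(iii) $E=E^\pm$ and $C=(\gamma,\emptyset)$. By 1.2 we have $\delta(C)=0$ and $\Psi_C$ is a permutation representation. So $\Psi_{C,E}\in\bold N$.

In cases (ii),(iii) the bipartition $\lambda=(\alpha,\alpha)$ is alternating. Also, a polynomial in $t$ has the same leading coefficient when it is expanded in powers of $v$. Hence 1.5(a), 4.3 and 5.1 give
$$\Irr(W)-\Irr_*(W)=\Cal S(W).$$
Together with 1.4 this proves 0.2(a),(b).

We prove 0.2(c). Let $\lambda$ be the alternating bipartition with $\mu(\lambda)=\nu(C)$. By 4.5 we have $\psi_C(\lambda)=1$.

If $\kappa=0$ and $\alpha=\beta$, then by 3.1(b) the sequence $\nu(C)$ consists entirely of ascents. So $p=\emptyset$ and we are in case (iii); one of the two numbers $\Psi_{C,E^\pm}$ is $1$ and the other is $0$. Thus in all cases exactly one constituent $E$ of $E_\lambda|_W$ lies in $X_C$, and $\Psi_{C,E}=v^{\delta(C)}$.

Any other $E'\in X_C$ is a constituent of $E_{\lambda'}|_W$ for an alternating $\lambda'\ne\lambda$ with $\psi_C(\lambda')\ne0$. By 4.3(i) we have $\mu(\lambda')\ge\mu(\lambda)$, and these two sequences are distinct. By 1.5(b) and 3.1(b),
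$$b_E-b_{E'}=\sum_{r\ge1}\big(\Sigma_r(\mu(\lambda'))-\Sigma_r(\mu(\lambda))\big)>0.$$
Hence $E=\sigma(C)$. This completes the proof of Theorem 0.2. It also shows that $\sigma(C)$ is a constituent of $E_\lambda|_W$, where $\lambda$ is obtained by applying 3.1(b) to $\nu(C)$.

\head 7. Examples\endhead
\subhead 7.1\endsubhead
Let $W$ be of type $B_3$ and let $C=\{-1\}$. Then $p=(1,1,1)$ and $\delta(C)=6$. For $\lambda$ equal to
$$(3,\emptyset),\quad(2,1),\quad(21,\emptyset),\quad(1,2),\quad(\emptyset,3),\quad(11,1),$$
Theorem 2.2 gives for $\psi_C(\lambda)$ the values
$$t^3-2t,\quad t^2-1,\quad t,\quad t,\quad-2,\quad1.$$
The other values are $0$. After multiplication by $v^6$ this is the sixth row of the matrix in \cite{L24, 6.1}.

\subhead 7.2\endsubhead
Let $W$ be of type $B_n$, $n\ge3$, and let $\lambda=(\emptyset,(n))$. The entries of the symbol are $n-4,-2,-6,-8,\dots$, and $-2,-6$ lie in the same row. The construction of 5.2 gives $C=(\emptyset,(n-2,1,1))$, and $\Psi_{C,E_\lambda}=-2v^6$.

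\subhead 7.3\endsubhead
Let $W$ be of type $D_4$ and let $C=\{-1\}$, so that $\delta(C)=8$. The only representation outside $\Cal S(W)$ is the one of dimension $6$, with $\lambda=(2,11)$. For it we find $\psi_C(\lambda)=-2$.

For $\lambda=(4,\emptyset)$ two elements of $\Cal E_4$ contribute to 4.1(d). They give $t^4-3t^2+1$ and $-2$. Hence
$$\Psi_{C,1}=v^{16}+v^{12}-v^8+v^4+1.$$
So the positivity in Theorem 4.3 does not extend to the lower coefficients.

\widestnumber\key{L24}
\Refs
\ref\key{As}\by T. Asai\paper Unipotent class functions of split special orthogonal groups $SO^+_{2n}$ over finite fields\jour Comm. Algebra\vol12\yr1984\endref
\ref\key{DL}\by P. Deligne and G. Lusztig\paper Representations of reductive groups over finite fields\jour Ann. of Math.\vol103\yr1976\endref
\ref\key{GP}\by M. Geck and G. Pfeiffer\book Characters of finite Coxeter groups and Iwahori--Hecke algebras\publ Oxford Univ. Press\yr2000\endref
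\ref\key{HR}\by T. Halverson and A. Ram\paper Murnaghan--Nakayama rules for characters of Iwahori--Hecke algebras of classical type\jour Trans. Amer. Math. Soc.\vol348\yr1996\endref
\ref\key{J}\by N. Jing\paper Vertex operators and Hall--Littlewood symmetric functions\jour Adv. Math.\vol87\yr1991\endref
\ref\key{L84}\by G. Lusztig\book Characters of reductive groups over a finite field\bookinfo Ann. of Math. Studies 107\publ Princeton Univ. Press\yr1984\endref
\ref\key{L90}\by G. Lusztig\paper Green functions and character sheaves\jour Ann. of Math.\vol131\yr1990\endref
\ref\key{L11}\by G. Lusztig\paper From conjugacy classes in the Weyl group to unipotent classes\jour Represent. Theory\vol15\yr2011\endref
\ref\key{L12}\by G. Lusztig\paper From conjugacy classes in the Weyl group to unipotent classes, II\jour Represent. Theory\vol16\yr2012\endref
\ref\key{L15}\by G. Lusztig\paper On conjugacy classes in a reductive group\inbook Representations of reductive groups\bookinfo Progr. Math. 312\yr2015\endref
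\ref\key{L24}\by G. Lusztig\paper From classes in the Weyl group to strata\paperinfo arXiv:2408.09584\endref
\ref\key{LS}\by G. Lusztig and N. Spaltenstein\paper On the generalized Springer correspondence for classical groups\jour Adv. Stud. Pure Math.\vol6\yr1985\endref
\ref\key{LY}\by G. Lusztig and Z. Yun\paper From conjugacy classes in the Weyl group to representations\paperinfo arXiv:1912.01754\endref
\ref\key{M}\by I. G. Macdonald\book Symmetric functions and Hall polynomials\bookinfo 2nd ed.\publ Oxford Univ. Press\yr1995\endref
\ref\key{Pf}\by G. Pfeiffer\paper Character values of Iwahori--Hecke algebras of type $B$\inbook Finite reductive groups\bookinfo Progr. Math. 141\yr1997\endref
\ref\key{Tr}\by M.-T. Q. Trinh\paper From the Hecke category to the unipotent locus\paperinfo arXiv:2106.07444\endref
\endRefs
\enddocument
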